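\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathfrak P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
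\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Primitive cohomology and the Hopf center]
{Primitive cohomology and the Hopf center\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an affine connected Hopf algebra in positive
characteristic satisfies a polynomial identity if and only if it is a
finite module over a central Hopf subalgebra. In particular, every
iterated Hopf Ore extension of the base field has a finite dimensional
restricted quotient. This was proposed by Brown-Zhang, who proved it for
extensions with two steps. The main step is to show that the first
primitive cohomology of an infinite dimensional affine connected PI Hopf
algebra is infinite dimensional. The same method shows that every affine
noetherian PI Hopf algebra over $\overline{\FF}_p$ is a finite module
over its center.
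\end{abstract}

\subjclass[2020]{Primary 16T05, 16R20; Secondary 16P40, 16S36}

\keywords{Hopf algebra, primitive cohomology, Hopf center, iterated Hopf
Ore extension, polynomial identity, positive characteristic}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

In characteristic $p$, the enveloping algebra of a finite dimensional Lie
algebra is a finite module over a central Hopf subalgebra. This goes back
to Jacobson \cite{Ja} and Zassenhaus \cite{Za}, and much of modular Lie
theory is built on it. Quantum groups at roots of unity have the same
property. Such examples led Brown to ask whether every affine noetherian
PI Hopf algebra is finite over a commutative normal Hopf subalgebra
\cite[Question B]{Br1}. Gelaki-Letzter \cite{GL} found a counterexample
in characteristic zero, and Brown-Couto \cite{BC} studied the Hopf
algebras for which the answer is positive. For connected Hopf algebras
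in characteristic $p$ the problem was taken up by Brown-Zhang \cite{BZ}.
The purpose of this paper is to solve it.

In the whole paper $k$ is an algebraically closed field of characteristic
$p>0$. As usual, {\it affine} means finitely generated as a $k$-algebra,
and {\it PI} stands for polynomial identity. A Hopf algebra is
{\it connected} if its coradical is $k$. The {\it Hopf center} of a Hopf
algebra is its largest central Hopf subalgebra \cite{And}. Here is the
main result.

\begin{theorem}
\label{thm0.1}
Let $H$ be an affine connected Hopf algebra with Hopf center $Z$. The
following are equivalent.
\begin{enumerate}
\item[(1)] $H$ is PI.
\item[(2)] $H$ is a finite module over its center.
\item[(3)] $H$ is a finite module over $Z$.
\end{enumerate}
In this case $H$ is a free $Z$-module whose rank is a power of $p$.
\end{theorem}

An {\it $n$-step iterated Hopf Ore extension} (or {\it IHOE}) is a Hopf
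algebra $H$ with a chain of Hopf subalgebras
$k=H_{(0)}\subset\cdots\subset H_{(n)}=H$, each of which is an Ore
extension of the preceding one \cite{BOZZ,BZ}. Brown-Zhang proved that
every IHOE over $k$ is PI. They also classified the 2-step IHOEs and
showed that each of these is finite over its Hopf center $Z$. The Hopf
algebra $H/Z^+H$ is then an analogue of the restricted enveloping
algebra. They proposed that such a restricted Hopf algebra should exist
for every IHOE, and this is the question singled out in the abstract of
\cite{BZ}. Theorem \ref{thm0.1} answers it.

\begin{theorem}
\label{thm0.2}
Let $H$ be an $n$-step IHOE over $k$ with Hopf center $Z$.
\begin{enumerate}
\item[(1)] $Z$ is the coordinate ring of a connected unipotent group of
dimension $n$. In particular, it is a polynomial ring in $n$ variables.
\item[(2)] For some $r\geq 0$, $H$ is free of rank $p^r$ over $Z$, and
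$H/Z^+H$ is a connected Hopf algebra of dimension $p^r$.
\end{enumerate}
\end{theorem}

As far as we know, Theorem \ref{thm0.2} was open for every $n\geq 3$. Its
proof does not use the chain $\{H_{(i)}\}$. It passes through quotients of
$H$ that need not be domains, so the generality of Theorem \ref{thm0.1}
is needed even for IHOEs.

The plan of the proof comes from the work of Wang-Zhang-Zhuang on
{\it primitive cohomology} \cite{WZZ}. To determine a pointed Hopf
algebra, they take a Hopf subalgebra that is already understood and
describe the next element to be adjoined by a cocycle in the cobar
complex \cite[Lemma 2.3 and Proposition 2.4]{WZZ}. We apply this idea to
the Hopf center. Put $\overline H=H/Z^+H$. A class in the first primitive
cohomology $\PP^1(\overline H)$ lifts to an element of $H$ whose
coboundary is a cocycle with coefficients in $Z$. If the class is central
in $\overline H$, then a $p$-power of the lift can be adjoined to $Z$. Since
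$Z$ is maximal, this forces $\PP^1(\overline H)$ to be finite dimensional.

It remains to deduce that $\overline H$ is finite dimensional. In
characteristic zero no such deduction is possible, as $k[x]$ shows. In
characteristic $p$ it follows from part (1) of our third result, in which
connectedness is not required.

\begin{theorem}
\label{thm0.3}
Let $H$ be an affine noetherian PI Hopf algebra. Suppose that
$k=\overline{\FF}_p$, or that $H$ is pointed with finitely many grouplike
elements.
\begin{enumerate}
\item[(1)] Every finite dimensional $H$-module is annihilated by a Hopf
ideal of finite codimension.
\item[(2)] $H$ is a finite module over its center.
\end{enumerate}
\end{theorem}

Part (1) says that all Hopf images, in the sense of Banica-Bichon
\cite{BB}, of finite dimensional representations are finite dimensional.
Brown asked whether the conclusion of part (2) holds for all semiprime
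noetherian PI Hopf algebras \cite[Question C]{Br2}. In characteristic zero
it does not, see \cite{GL,AB}. Without the pointedness hypothesis, both
parts fail over every $k\neq\overline{\FF}_p$ [Example \ref{ex6.1}].

To prove part (1) we tensor a generic simple module with finite
dimensional modules. The fields of definition of the composition factors
are uniformly commensurable. A theorem of Schlichting \cite{Sc} and
Bergman-Lenstra \cite{BL} then replaces this multivalued operation by a
group acting on a single function field, in the spirit of Weil's group
chunk theorem \cite{We}. A height estimate of Northcott type shows that
only finitely many factors occur.

Sections \ref{sec1} and \ref{sec2} contain the cohomological part of the
argument, and Section \ref{sec3} deals with generic simple modules. The
three theorems are proved in Sections \ref{sec4} and \ref{sec5}. Section
\ref{sec6} has examples concerning the hypotheses.

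\section{Primitive cohomology of connected Hopf algebras}
\label{sec1}

Let $H$ be a Hopf algebra. We write $H^+=\ker\epsilon$ and
$\Delta(h)=\sum h_1\otimes h_2$. The coradical filtration of $H$ is
denoted by $\{C_i\}_{i\geq0}$.

Suppose $H$ is connected. Its $n$th {\it primitive cohomology}
$\PP^n(H)$, written $\PP^n_{1,1}(H)$ in \cite[Definition 1.2]{WZZ}, is the
$n$th cohomology of the cobar complex
$k\to H\to H^{\otimes2}\to\cdots$. The first differentials are
$$\partial^0=0,\qquad \partial^1(h)=1\otimes h-\Delta(h)+h\otimes1.$$
Thus $\PP^1(H)$ is the restricted Lie algebra of primitive elements. By
\cite[Lemma 5.3.2]{Mo}, we have $C_1=k\oplus\PP^1(H)$ and
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
\partial^1(C_i^+)\subseteq C_{i-1}^+\otimes C_{i-1}^+
\quad\text{for all $i\geq1$.}
\end{equation}
Every subbialgebra of a connected Hopf algebra is a Hopf subalgebra. The
next lemma collects known results.

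\begin{lemma}
\label{lem1.1}
Let $H$ be a pointed Hopf algebra.
\begin{enumerate}
\item[(1)] \cite[Theorem 5.3.1]{Mo} If $I$ is a coideal with
$I\cap C_1=0$, then $I=0$.
\item[(2)] \cite{Ra} $H$ is free on both sides over each Hopf subalgebra.
\item[(3)] If $H$ is connected, then the subalgebra generated by
$L=\PP^1(H)$ is the restricted enveloping algebra $u(L)$.
\end{enumerate}
\end{lemma}

Part (3) follows from part (1), because $L$ is the space of primitive
elements of $u(L)$ \cite[Proposition 5.5.3]{Mo}. The growth estimate
below is the one used for enveloping algebras by Smith \cite{Sm}.

\begin{lemma}
\label{lem1.2}
Let $H$ be an affine connected Hopf algebra with $\GKdim H<\infty$.
\begin{enumerate}
\item[(1)] Every finitely generated Lie subalgebra of $\PP^1(H)$ is finite
dimensional.
\item[(2)] $H$ is noetherian.
\item[(3)] If $\dim H$ is finite, then it is a power of $p$.
\end{enumerate}
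\end{lemma}

\begin{proof}
(1) Let $V\subseteq\PP^1(H)$ be finite dimensional, and let $V_n$ be
spanned by the Lie words of length at most $n$ in $V$. If $\bigcup_nV_n$
is infinite dimensional, there is $x_n\in V_n\setminus V_{n-1}$ for every
$n\geq1$. By Lemma \ref{lem1.1}(3) and the PBW theorem, the $2^n$ products
$x_1^{e_1}\cdots x_n^{e_n}$ with $e_i\in\{0,1\}$ are linearly independent.
They lie in $(k+V)^{n^2}$, which contradicts $\GKdim H<\infty$.

(2,3) Let $D$ be a finite dimensional subcoalgebra that contains $1$ and
generates $H$. By \eqref{E1.0.1}, $D^+$ has a basis $c_1,\dots,c_m$ such
that $\partial^1(c_i)$ is a combination of tensors $c_j\otimes c_l$ with
$j,l<i$. Give $c_i$ weight $3^i$, and let $F_nH$ be spanned by the words
of weight at most $n$. This is a bialgebra filtration. Since
$3^j+3^l<3^i$ for $j,l<i$, the connected Hopf algebra $\gr_FH$ is
generated by $m$ primitive elements. It has finite GK-dimension because
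$F_nH\subseteq D^n$. By part (1), it is a quotient of the enveloping
algebra of a finite dimensional Lie algebra. So $\gr_FH$, and hence $H$,
is noetherian. By Lemma \ref{lem1.1}(3), $\gr_FH$ is a restricted
enveloping algebra, and part (3) follows.
\end{proof}

An affine PI algebra has finite GK-dimension \cite[Chapter 10]{KL}. So
Lemma \ref{lem1.2} and the next proposition apply to every affine
connected PI Hopf algebra. We write $\ad x=[x,-]$, and we use repeatedly
that $(\ad x)^p=\ad(x^p)$.

\begin{proposition}
\label{pro1.3}
Let $H$ be an affine connected Hopf algebra with $\GKdim H<\infty$. If
$\PP^1(H)$ is infinite dimensional, then it contains an element that is
central in $H$ and transcendental over $k$.
\end{proposition}

\begin{proof}
Let $L=\PP^1(H)$. By Lemmas \ref{lem1.1}(2,3) and \ref{lem1.2}(2), $u(L)$
is noetherian. A cocommutative noetherian Hopf algebra is affine
\cite{Mol}. Hence, by Lemma \ref{lem1.2}(1), $u(L)$ is generated by a
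finite dimensional Lie subalgebra $\fg\subseteq L$. The ordered monomials
in a basis of $\fg$ span the infinite dimensional space $u(L)$. So some
$x\in\fg$ is transcendental over $k$.

The operators $(\ad x)^{p^i}$ on $\fg$ are linearly dependent. Therefore
some nontrivial combination $z=\sum_i\alpha_ix^{p^i}$ commutes with $\fg$,
and hence with $L$. This element is primitive and transcendental. The
derivation $\theta=\ad z$ vanishes on $L$ and satisfies
$$\partial^1\theta=(\theta\otimes1+1\otimes\theta)\partial^1.$$
We show by induction on $i$ that $\theta$ is locally nilpotent on $C_i$.
Let $h\in C_i^+$. By \eqref{E1.0.1} and the induction hypothesis,
$\partial^1\theta^s(h)=0$ for large $s$. Then $\theta^s(h)\in L$, so
$\theta^{s+1}(h)=0$. Since $H$ is affine, $\theta^{p^m}=\ad(z^{p^m})$
kills a generating set when $m$ is large. The element $z^{p^m}$ has the
required properties.
\end{proof}

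\section{Lifting central classes}
\label{sec2}

In this section $H$ is an affine connected Hopf algebra and $Z$ is a
central Hopf subalgebra. Let $\pi:H\to\overline H:=H/Z^+H$ be the quotient
map. We view $H$ as a right $\overline H$-comodule via
$\rho=(Id\otimes\pi)\Delta$.

\begin{lemma}
\label{lem2.1}
Let $V$ be a subspace of the center of $H$ with
$\Delta(V)\subseteq H\otimes V$. Then $V$ lies in the Hopf center of $H$.
\end{lemma}

\begin{proof}
Let $v\in V$. Then $\Delta(v)$ commutes with $\Delta(H)$ and with
$1\otimes H$. Since $h\otimes1=\sum\Delta(h_1)(1\otimes S(h_2))$, it also
commutes with $H\otimes1$. So the coefficient coalgebra of the left
comodule $V$ is central. It contains $V$, and it generates a central Hopf
subalgebra.
\end{proof}

The next lemma is standard, see \cite{Ta}. We include the short proof.

\begin{lemma}
\label{lem2.2}
The $\overline H$-comodule $H$ is injective, and its space of coinvariants
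is $Z$.
\end{lemma}

\begin{proof}
The map
$$H\otimes_ZH\to H\otimes\overline H,\qquad
a\otimes b\mapsto\sum ab_1\otimes\pi(b_2),$$
has inverse $a\otimes\pi(b)\mapsto\sum aS(b_1)\otimes b_2$. It is a
comodule map for the coactions on the second factors. By Lemma
\ref{lem1.1}(2), $H$ is free over $Z$, so $1\notin\fm H$ for every maximal
ideal $\fm$ of $Z$. Hence there is a $Z$-linear map $r:H\to Z$ with
$r(1)=1$. It follows that $H=Z\otimes_ZH$ is a direct summand of the
cofree comodule $H\otimes\overline H$. If $h$ is coinvariant, then
$1\otimes h=h\otimes1$ in $H\otimes_ZH$, and so $h=r(h)\in Z$. Clearly the
elements of $Z$ are coinvariant.
\end{proof}

\begin{proposition}
\label{pro2.3}
Let $y\in\PP^1(\overline H)$ be central in $\overline H$. Then there is
$x\in H^+$ such that $\pi(x)=y$ and $x^{p^m}$ lies in the Hopf center of
$H$ for some $m$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem2.2}, the inclusion $k\to H$ extends to a comodule map
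$k+ky\to H$. Let $x$ be the image of $y$, so that
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
\rho(x)=x\otimes1+1\otimes y.
\end{equation}
After subtracting a scalar we have $\epsilon(x)=0$, and then $\pi(x)=y$.
Put $w=\Delta(x)-1\otimes x$. Since
$(Id\otimes\rho)\Delta=(\Delta\otimes Id)\rho$, equation \eqref{E2.3.1}
gives $(Id\otimes\rho)(w)=w\otimes1$. By Lemma \ref{lem2.2},
\begin{equation}
\label{E2.3.2}\tag{E2.3.2}
\Delta(x)=1\otimes x+w,\qquad w\in H\otimes Z.
\end{equation}

Next we compute commutators with $x$. For $h\in H$ put
$h\cdot x=\sum h_1xS(h_2)$. As $y$ is central, \eqref{E2.3.1} gives
$$\begin{aligned}
\rho(h\cdot x)&=(h\cdot x)\otimes1+
\sum h_1S(h_4)\otimes\pi(h_2)\,y\,\pi(S(h_3))\\
&=(h\cdot x)\otimes1+\epsilon(h)\,1\otimes y.
\end{aligned}$$
So $b(h):=h\cdot x-\epsilon(h)x$ is coinvariant, that is, $b(h)\in Z$. From
$hx=\sum(h_1\cdot x)h_2$ we obtain
$$hx-xh=\sum b(h_1)h_2.$$
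Now $b(1)=0$, so \eqref{E1.0.1} shows that
$(\ad x)(C_i)\subseteq ZC_{i-1}$ for $i\geq1$. Since $\ad x$ is
$Z$-linear, $(\ad x)^{i+1}(C_i)=0$. Some $C_i$ generates $H$, so $x^{p^m}$
is central for large $m$.

Finally, $w$ commutes with $1\otimes x$ because $Z$ is central. By
\eqref{E2.3.2},
$$\Delta(x^{p^m})=1\otimes x^{p^m}+w^{p^m},\qquad w^{p^m}\in H\otimes Z.$$
The assertion follows by applying Lemma \ref{lem2.1} to $V=Z+kx^{p^m}$.
\end{proof}

\begin{remark}
\label{rem2.4}
The element $w$ is a $1$-cocycle of the cobar construction of $H$ based on
$Z$ \cite[Definition 10.2]{WZZ}. It takes the place of the $2$-cocycle of
$Z$ in \cite[Lemma 2.3]{WZZ}. This one-sided version is needed, since in
general no lift of $y$ has $\partial^1(x)\in Z\otimes Z$ [Example
\ref{ex6.3}].
\end{remark}

\section{Simple modules over extension fields}
\label{sec3}

We first fix the setting.

\begin{hypothesis}
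\label{hyp3.1}
Let $H$ be an affine noetherian PI Hopf algebra such that
\begin{enumerate}
\item[(a)] $k=\overline{\FF}_p$, or
\item[(b)] $H$ is pointed and its group $G$ of grouplike elements is
finite.
\end{enumerate}
Let $\Omega\supseteq k$ be an algebraically closed field, and put
$H_\Omega=\Omega\otimes H$.
\end{hypothesis}

Hypothesis \ref{hyp3.1} is in force for the rest of this section. Besides
the basic theory of affine PI algebras \cite[Chapter 13]{MR}, we need the
following known results.

\begin{lemma}
\label{lem3.2}
\begin{enumerate}
\item[(1)] \cite{Ana} An affine noetherian PI algebra embeds in a matrix
algebra over an extension field of $k$. Consequently, its ideals of finite
codimension have zero intersection.
\item[(2)] \cite{WZ,Sk} An affine noetherian PI Hopf algebra has an
artinian classical quotient ring, and its antipode is bijective.
\item[(3)] \cite{Sc,BL} Let $U$ be a subgroup of a group $\Gamma$. If the
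indices $[U:U\cap\sigma U\sigma^{-1}]$, for $\sigma\in\Gamma$, are
bounded, then $\Gamma$ has a normal subgroup $N$ such that $N\cap U$ has
finite index in both $N$ and $U$.
\end{enumerate}
\end{lemma}

By part (2), a finite dimensional $H_\Omega$-module $V$ has a left dual
$V^*$ and a right dual ${}^*V$. There are natural isomorphisms
\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
\begin{aligned}
\Hom(W\otimes V,W')&\cong\Hom(W,W'\otimes V^*),\\
\Hom(V^*\otimes W,W')&\cong\Hom(W,V\otimes W'),
\end{aligned}
\end{equation}
and the same holds for $\Ext^1$. Here $\Hom$ and $\Ext^1$ are taken over
$H_\Omega$, and tensor products of $H_\Omega$-modules are over $\Omega$.

\begin{definition}
\label{def3.3}
A {\it point} is an isomorphism class of simple $H_\Omega$-modules. A
module is {\it constant} if it is isomorphic to $\Omega\otimes Y$ for a
finite dimensional $H$-module $Y$, and it is then also denoted by $Y$. For
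a point $M$, let $P_M=\Ann_HM$, and let $k(M)\subseteq\Omega$ be the field
generated over $k$ by the traces $\tr_M(h)$ for $h\in H$.
\end{definition}

Since $H$ is affine PI, all points have dimension at most some integer
$n$, which we fix. The image of $H$ spans $\End_\Omega(M)$. So $P_M$ is
prime, and the center of $H/P_M$ acts on $M$ by scalars. By Posner's
theorem, $M$ is a module over the central simple algebra $Q(H/P_M)$, and
$\tr_M$ is the reduced trace. This identifies the center of $Q(H/P_M)$
with $k(M)$. We record the consequences.
\begin{enumerate}
\item[(P1)] $k(M)$ is finitely generated over $k$, of transcendence degree
$\GKdim H/P_M$. The point $M$ is constant if and only if $k(M)=k$.
\item[(P2)] $M$ is defined over an extension of $k(M)$ of degree at most
$n$.
\item[(P3)] The group $\Aut(\Omega/k)$ acts on modules by twisting
scalars. It preserves tensor products and fixes the constant modules. We
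have $\tr_{\sigma M}(h)=\sigma(\tr_M(h))$ for $h\in H$, and the stabilizer
of $M$ is $U_M:=\Aut(\Omega/k(M))$. Two points $M,M'$ lie in the same
orbit if and only if $P_M=P_{M'}$.
\end{enumerate}

\begin{lemma}
\label{lem3.4}
Let $Y$ be a constant point and $W$ a nonconstant point. Then
$\Ext^1(Y,W)=\Ext^1(W,Y)=0$. As a consequence, a finite dimensional module
with a constant composition factor has a constant simple submodule.
\end{lemma}

\begin{proof}
Let $V$ be an extension of one of these modules by the other. Put
$\fm=P_Y$, $P=P_W$ and $J=\Ann_HV$. By (P1), there is $c\in H$ that is
central modulo $P$ and acts on $W$ by a scalar $\lambda\notin k$.

The bimodule $(\fm\cap P)/J$ embeds in $\Hom_\Omega(Y,W)$ or in
$\Hom_\Omega(W,Y)$. On one side it is a finitely generated $H/\fm$-module,
so it is finite dimensional over $k$. On the other side $c$ acts on it as
the transcendental scalar $\lambda$. Hence it is zero, and $J=\fm\cap P$.
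If $P\not\subseteq\fm$, then $H/J=H/\fm\times H/P$ and $V$ splits. If
$P\subseteq\fm$, then $c$ is central in $H/J$ and acts on $Y$ by a scalar
in $k$, so its eigenspaces split $V$.

It follows that every finite dimensional module is the direct sum of a
module with only constant composition factors and a module with none. This
gives the consequence.
\end{proof}

For points $M$ and $M'$, write $M\sim M'$ if $M'$ is a composition factor
of $Y\otimes M$ for some constant module $Y$. One can always take $Y$ to
be simple.

\begin{lemma}
\label{lem3.5}
\begin{enumerate}
\item[(1)] The relation $\sim$ is an equivalence relation, and it is
preserved by $\Aut(\Omega/k)$.
\item[(2)] If $M\sim M'$, then $[k(M)k(M'):k(M)]\leq n^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only symmetry needs a proof. If a point $M_2$ is a submodule or a
quotient of $Y\otimes M_1$ with $Y$ constant, then $M_1\sim M_2$, and
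$M_2\sim M_1$ by \eqref{E3.2.1}.

Suppose $\Ext^1(M_1,M_2)\neq0$. Then $\Ext^1(k,M_2\otimes M_1^*)\neq0$,
where $k$ is the trivial module. By Lemma \ref{lem3.4},
$M_2\otimes M_1^*$ has a constant composition factor, and hence a constant
simple submodule $Y$. So $M_2$ is a quotient of $Y\otimes M_1$, and the
two points are related in both directions.

Now let $M'$ be any composition factor of $Y\otimes M$. Going down the
socle series, we can join $M'$ to a simple submodule $M''$ of $Y\otimes M$
by a chain of nonzero $\Ext^1$ groups. Therefore $M'\sim M''\sim M$.

(2) Take $Y$ simple. By (P2), $Y\otimes M$ is defined over a field $F$
with $[F:k(M)]\leq n$. So $M'$ is a composition factor of
$\Omega\otimes_FV$ for a simple $F\otimes H$-module $V$ with
$\dim_FV\leq n^2$. The image of $F\otimes H$ in $\End_F(V)$ is a simple
algebra whose center $F'$ has degree at most $n^2$ over $F$. This center
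acts on $M'$ through an $F$-embedding $F'\to\Omega$, whose image contains
$k(M')$.
\end{proof}

Fix a finite dimensional subcoalgebra $D$ of $H$ that contains all words
of length at most $2n^2$ in some finite generating set. For distinct
points $M$ and $M'$, the image of $D$ spans
$\End_\Omega(M)\times\End_\Omega(M')$. So a point is determined by its
traces on $D$. Fix a basis $B$ of $D$. In case (b) we take $D\supseteq G$,
and we choose $B\supseteq G$ compatible with the coradical filtration
$\{D_i\}$ of $D$. By \cite[Theorem 5.4.1]{Mo}, we can also arrange that
each $h\in B$ in $D_i\setminus D_{i-1}$, for $i\geq1$, satisfies
\begin{equation}
\label{E3.5.1}\tag{E3.5.1}
\Delta(h)\in h\otimes g+g'\otimes h+D_{i-1}\otimes D_{i-1}
\quad\text{for some $g,g'\in G$.}
\end{equation}
The next lemma is the only place where (a) or (b) is used.

\begin{lemma}
\label{lem3.6}
Let $X$ be a constant module and $V$ a finite dimensional module. Let
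$\Phi\subseteq\Omega$ be the additive group generated by the eigenvalues
of all $h\in B$ on all $X^{\otimes s}\otimes V$, for $s\geq0$. Let
$F\subseteq\Omega$ be a field that is finitely generated over $\FF_p$, and
let $e\geq1$. Then only finitely many monic polynomials in $F[t]$ of
degree at most $e$ have all their roots in $\Phi$.
\end{lemma}

\begin{proof}
Choose a $k$-basis of $X$ and an $\Omega$-basis of $V$. Enlarge $F$ so
that it contains the structure constants of $D$ and the matrix entries of
the elements of $B$ on $X$ and $V$. Let $X_F$ and $V_F$ be the $F$-spans
of the two bases. Choose a normal projective variety over $\FF_p$ with
function field $F$, and let $v$ run over the valuations of its prime
divisors. We claim that there are integers $c_v\geq0$, almost all zero,
such that
\begin{equation}
\label{E3.6.1}\tag{E3.6.1}
v(\alpha)\geq-c_v\quad\text{for all $\alpha\in\Phi$,}
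\end{equation}
where $v$ is extended in any way to the algebraic closure of $F$.

For each $v$ take the lattices in $X_F$ and $V_F$ spanned by the chosen
bases over the valuation ring. In case (b), replace the lattice in $X_F$
by the sum of its finitely many $G$-translates. Let $\varpi$ be a
uniformizer. Choose $a_v\geq0$ such that $\varpi^{a_v}B$ preserves both
lattices and all structure constants have value at least $-a_v$. We can
take $a_v=0$ for almost all $v$.

For $h\in B$, write the image of $h$ in $D^{\otimes(s+1)}$ as a sum of
terms $\gamma\,b_0\otimes\cdots\otimes b_s$, where $b_j\in B$ and $\gamma$
is a product of structure constants. In case (a), $\gamma$ and the matrix
entries on $X$ are algebraic over $\FF_p$, so they are integral at $v$. We
put $c_v=a_v$. In case (b), suppose $D=D_l$. By \eqref{E3.5.1} and
induction on $s$, the terms for $h\in B\cap D_i$ can be chosen so that at
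most $i$ of the $b_j$ are outside $G$ and $\gamma$ has at most $i$
factors. We put $c_v=(2l+1)a_v$. In both cases $\varpi^{c_v}h$ preserves
the tensor product lattice in $X_F^{\otimes s}\otimes V_F$ for every $s$.
This proves \eqref{E3.6.1}.

Each coefficient $\beta$ of a polynomial in question therefore satisfies
$v(\beta)\geq-ec_v$ for all $v$. Such elements are the global sections of
a coherent sheaf on a projective variety over $\FF_p$, so there are
finitely many of them.
\end{proof}

Let $d$ be the maximum of $\GKdim H/P$ over the prime ideals $P$. We call
a point $M$ {\it generic} if $k(M)$ has transcendence degree $d$. Then
$P_M$ is a minimal prime. By (P3), the generic points form finitely many
orbits under $\Aut(\Omega/k)$.

\begin{proposition}
\label{pro3.8}
Suppose $\Omega$ has transcendence degree $d$ over $k$. Let $X$ be a
constant module and $M$ a generic point. Then the set $\cC$ of composition
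factors of the modules $X^{\otimes s}\otimes M$, for $s\geq0$, is finite
and consists of generic points.
\end{proposition}

\begin{proof}
Let $\cV\supseteq\cC$ be the equivalence class of $M$. By Lemma
\ref{lem3.5}, all its members are generic. Let $\Gamma$ be the stabilizer
of $\cV$ in $\Aut(\Omega/k)$. An automorphism that sends one member of
$\cV$ into $\cV$ belongs to $\Gamma$. Hence $\Gamma$ contains $U:=U_M$,
and it has finitely many orbits on $\cV$. Let $M_1=M,M_2,\dots,M_r$
represent these orbits.

Step 1: A normal subgroup. By Lemma \ref{lem3.5}(2), every $U$-orbit in
$\cV$ has at most $n^3$ elements. In particular,
$[U:U\cap\sigma U\sigma^{-1}]\leq n^3$ for all $\sigma\in\Gamma$. Let $N$
be given by Lemma \ref{lem3.2}(3). Every $N$-orbit in $\cV$ has at most
$e:=[N:N\cap U]\,n^3$ elements. For $M'\in\cV$ and $h\in B$, define
$$f_{M',h}(t)=\prod_{M''\in NM'}(t-\tr_{M''}(h)).$$
Since $N$ is normal,
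\begin{equation}
\label{E3.8.1}\tag{E3.7.1}
\sigma(f_{M',h})=f_{\sigma M',h}\quad\text{for all $\sigma\in\Gamma$.}
\end{equation}
Let $E$ be the field generated over $k$ by the coefficients of all these
polynomials. It is stable under $\Gamma$ and fixed pointwise by $N$.

Step 2: $E$ is finitely generated over $k$. By Lemma \ref{lem3.5}(2), each
coefficient has degree at most $n^{3e}$ over $k(M)$. So there is a power
$q$ of $p$ such that $k(M)E^q$ is separable over $k(M)$. This field is
fixed by $N\cap U$, so each of its elements has at most $[U:N\cap U]$
conjugates over $k(M)$. Hence it is finite over $k(M)$. Therefore its
subfield $E^q$ is finitely generated over $k$. Since $k$ is perfect, so is
$E$.

Step 3: Descent to a smaller field of constants. Write
$E=k(u_1,\dots,u_m)$, where the $u_i$ include the coefficients of all
$f_{M_j,h}$. Choose a finite set $\Sigma\subseteq\Gamma$ such that every
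composition factor of every $X\otimes M_j$ has the form $\sigma M_i$ with
$\sigma\in\Sigma$. We have $X\otimes\tau M_j\cong\tau(X\otimes M_j)$ for
$\tau\in\Gamma$. By induction, every member of $\cC$ has the form
$\tau M_j$, where $\tau$ is a product of elements of $\Sigma$.

Choose a subfield $k_1\subseteq k$, finitely generated over $\FF_p$, such
that $F:=k_1(u_1,\dots,u_m)$ contains $\sigma(u_i)$ for all
$\sigma\in\Sigma$ and all $i$. Then $\sigma(F)\subseteq F$ for
$\sigma\in\Sigma$. By \eqref{E3.8.1}, $f_{M',h}\in F[t]$ for all
$M'\in\cC$ and $h\in B$.

Step 4: Finiteness. Let $V$ be the direct sum of the points in the finite
orbit $NM$. If $M'\in\cC$, every point in $NM'$ is a composition factor of
some $X^{\otimes s}\otimes V$. So the roots of $f_{M',h}$ lie in the group
$\Phi$ of Lemma \ref{lem3.6}. By that lemma, only finitely many
polynomials $f_{M',h}$ occur for $M'\in\cC$. Hence the traces
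$\tr_{M'}(h)$, for $M'\in\cC$ and $h\in B$, take finitely many values.
These traces determine $M'$, so $\cC$ is finite.
\end{proof}

\section{Proof of Theorems \ref{thm0.3}(1), \ref{thm0.1} and \ref{thm0.2}}
\label{sec4}

We use twice the following standard fact. If $J$ is a nonzero left ideal
of a Hopf algebra $H$, then
\begin{equation}
\label{E4.0.1}\tag{E4.0.1}
\Delta(J)\subseteq H\otimes J\quad\text{implies}\quad J=H.
\end{equation}
Indeed, $h=\sum h_1\epsilon(h_2)$ shows that $\epsilon(J)\neq0$, and
$\epsilon(h)=\sum S(h_1)h_2\in J$ for all $h\in J$.

\begin{proof}[Proof of Theorem \ref{thm0.3}(1)]
Let $X$ be a finite dimensional $H$-module. The matrix coefficients of the
modules $X^{\otimes s}$, for $s\geq0$, span a subbialgebra $R$ of the
finite dual of $H$. So $I:=R^\perp$ is a biideal that annihilates $X$.

We check that $I$ is a Hopf ideal, by an argument going back to Nichols
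\cite{Ni}. Put $H'=H/I$, and let $C'\subseteq H'$ be the image of a finite
dimensional subcoalgebra $C$ of $H$. The map
$c\otimes h\mapsto\sum c_1\otimes c_2h$ is bijective on $C\otimes H$. So it
is a surjective endomorphism of the noetherian right $H'$-module
$C'\otimes H'$, and hence it is bijective there. It is therefore bijective
on $H'\otimes H'$, which means that $H'$ is a Hopf algebra.

The hypotheses pass to $H'$ (in case (b), by
\cite[Corollary 5.3.5]{Mo}). So we may assume that $R^\perp=0$, and we
must show that $\dim H<\infty$. Suppose not. Then $d\geq1$, since $H$ is
noetherian. Take $\Omega$ of transcendence degree $d$, so that generic
points exist. For $\varphi\in H^*$ put
$T_\varphi(h)=\sum\varphi(h_1)h_2$. On any given finite dimensional
subcoalgebra, $T_\varphi$ agrees with $T_\psi$ for some $\psi\in R$.

Step 1: A faithful module. By Proposition \ref{pro3.8}, there is a finite
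nonempty set $\cC$ of generic points that contains all composition factors
of $X\otimes M$ whenever $M\in\cC$. Choose $\cC$ minimal with this
property. Let $\cA$ be the class of finite dimensional modules with all
composition factors in $\cC$. It is stable under $X\otimes-$. Hence the
proper ideal $\bigcap_{V\in\cA}\Ann_HV$ is stable under $T_\varphi$ for
$\varphi\in R$, and so for all $\varphi$. By \eqref{E4.0.1}, it is zero.

Let $Q$ be the artinian quotient ring of $H$. Regular elements of $H$ are
regular modulo each minimal prime, so they act invertibly on generic
points. Thus every $V\in\cA$ is a $Q$-module. The annihilators of these
modules in $Q$ have zero intersection. As $Q$ is artinian, some single
$V\in\cA$ is a faithful $Q$-module.

Step 2: An element with one eigenvalue. Suppose
$\sigma\in\Aut(\Omega/k)$ sends some member of $\cC$ into $\cC$. By
minimality, $\cC\cap\sigma\cC=\cC$, so $\sigma\cC=\cC$. Since $d\geq1$,
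there is $h\in H$ such that $\prod_{M\in\cC}(t-\tr_M(h))$ has a
coefficient $\lambda\notin k$. Every $\sigma$ as above fixes $\lambda$. In
particular, $U_M$ fixes $\lambda$ for each $M\in\cC$. After replacing
$\lambda$ by a $p$-power, we have $\lambda\in k(M)$ for all $M\in\cC$.

For $M\in\cC$, a central element of $Q(H/P_M)$ acts on $M$ as $\lambda$.
By (P3), any other $M'\in\cC$ with $P_{M'}=P_M$ has the form $\sigma M$.
The same element acts on $M'$ as $\sigma(\lambda)=\lambda$. Now $Q$ maps
onto the product of the rings $Q(H/P)$ over the minimal primes $P$. So
there is $z\in Q$ that acts as $\lambda$ on every point in $\cC$. Then
$z-\lambda$ is nilpotent on every module in $\cA$. Replacing $z$ and
$\lambda$ by their $p^m$th powers, we may assume that $z$ acts as
$\lambda$ on both $V$ and $X\otimes V$.

Step 3: The contradiction. Let $J=\{h\in H\mid hz\in H\}$, which is a
nonzero left ideal. Let $h\in J$. On $X\otimes V$, both $\Delta(hz)$ and
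$\Delta(h)(1\otimes z)$ act as $\lambda\Delta(h)$. Since $V$ is a faithful
$Q$-module,
\begin{equation}
\label{E4.0.2}\tag{E4.0.2}
T_\varphi(hz)=T_\varphi(h)z
\end{equation}
for every matrix coefficient $\varphi$ of $X$. In particular,
$T_\varphi(h)\in J$. By iteration, \eqref{E4.0.2} holds for all
$\varphi\in R$, and hence for all $\varphi\in H^*$. Therefore
$\Delta(J)\subseteq H\otimes J$, and $J=H$ by \eqref{E4.0.1}. So $z\in H$,
and \eqref{E4.0.2} with $h=1$ gives $\Delta(z)=1\otimes z$. Then $z\in k$,
which contradicts $\lambda\notin k$.
\end{proof}

For a pointed Hopf algebra we have
$C_1\cong kG\oplus\bigoplus_{g,h\in G}\PP^1_{g,h}(H)$ by
\cite[Lemma 2.1]{WZZ}. This leads to the following criterion.

\begin{corollary}
\label{cor4.1}
Let $H$ be an affine noetherian PI pointed Hopf algebra whose group $G$ of
grouplike elements is finite. If $\PP^1_{g,h}(H)$ is finite dimensional
for all $g,h\in G$, then $H$ is finite dimensional.
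\end{corollary}

\begin{proof}
The space $C_1$ is finite dimensional. By Lemma \ref{lem3.2}(1), there is
a finite dimensional module $X$ with $C_1\cap\Ann_HX=0$. By Theorem
\ref{thm0.3}(1), $\Ann_HX$ contains a Hopf ideal of finite codimension.
This ideal is zero by Lemma \ref{lem1.1}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
The implications (3) $\Rightarrow$ (2) $\Rightarrow$ (1) are clear.

(1) $\Rightarrow$ (3) The Hopf algebra $\overline H=H/Z^+H$ is affine,
connected and PI. It is noetherian by Lemma \ref{lem1.2}(2). Suppose it is
infinite dimensional. By Corollary \ref{cor4.1}, so is
$\PP^1(\overline H)$. By Proposition \ref{pro1.3}, some
$y\in\PP^1(\overline H)$ is central and transcendental. By Proposition
\ref{pro2.3}, $y$ has a lift $x\in H^+$ with $x^{p^m}\in Z$. Then
$x^{p^m}\in Z^+$, and so $y^{p^m}=0$. This is a contradiction.

Hence $\dim\overline H$ is finite, and it is a power of $p$ by Lemma
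\ref{lem1.2}(3). By Lemma \ref{lem1.1}(2), $H$ is free over $Z$. Its rank
is $\dim\overline H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
An $n$-step IHOE is an affine connected Hopf domain of GK-dimension $n$
\cite{BOZZ,BZ}, and it is PI by \cite[Theorem 0.1]{BZ}. So part (2)
follows from Theorem \ref{thm0.1}. By the Artin-Tate lemma, $Z$ is affine.
It is a commutative connected Hopf domain of dimension $n$, so it is the
coordinate ring of a connected unipotent group of dimension $n$. As a
variety, such a group is an affine space \cite[Chapter 14]{Sp}.
\end{proof}

\section{Proof of Theorem \ref{thm0.3}(2)}
\label{sec5}

In this section we assume Hypothesis \ref{hyp3.1}, with $\Omega$ of
infinite transcendence degree over $k$. The class of a finite dimensional
module $V$ in the rational Grothendieck group is denoted by $[V]$. A
finite dimensional quotient Hopf algebra $T$ of $H$ is viewed as a
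constant module by left multiplication.

\begin{lemma}
\label{lem5.1}
Let $T$ be a finite dimensional quotient Hopf algebra of $H$, and let $M$
be a point. If $M'$ is a composition factor of $T\otimes M$, then
\begin{equation}
\label{E5.1.1}\tag{E5.1.1}
[T\otimes M]/\dim M=[T\otimes M']/\dim M'.
\end{equation}
As a consequence, $M$ is a composition factor of $T\otimes M'$. The same
statements hold for $-\otimes T$.
\end{lemma}

\begin{proof}
For points $M_1$ and $M_2$, put
$$a(M_1,M_2)=\frac{[T\otimes M_1:M_2]\,\dim M_2}{\dim T\,\dim M_1}.$$
This is a stochastic matrix. It is idempotent because
$T\otimes T\cong T^{\oplus\dim T}$. Its diagonal entries are positive
because $k$ is a composition factor of $T$. Restrict it to the finite set
of composition factors of $T\otimes M$, which is closed under transitions.
Since $a^s(M,M)=a(M,M)>0$ for all $s\geq1$, the state $M$ is recurrent.
Every state is reached from $M$, so this Markov chain is irreducible. Each
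row of $a$ is a stationary distribution, and an irreducible chain has only
one. So all rows are equal, which is \eqref{E5.1.1}. The proof for
$-\otimes T$ is the same.
\end{proof}

\begin{lemma}
\label{lem5.2}
There is a finite dimensional quotient Hopf algebra $T$ of $H$ such that
\eqref{E5.1.1} holds for all points $M,M'$ with $\Ext^1(M,M')\neq0$.
\end{lemma}

\begin{proof}
Consider the points $Y$ with $\Ext^1(k,Y)\neq0$ or $\Ext^1(Y,k)\neq0$.
They are constant by Lemma \ref{lem3.4}. There are only finitely many of
them. Otherwise, take an infinite sequence of nonsplit extensions of
$H$-modules, all of the same dimension and direction, with distinct $Y$.
Since $H$ is affine, their ultraproduct is a nonsplit extension between
the trivial module and a nonconstant point over an ultrapower of $k$. This
contradicts Lemma \ref{lem3.4} for that field.

By Theorem \ref{thm0.3}(1), there is a finite dimensional quotient Hopf
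algebra $T$ such that all these $Y$ are $T$-modules. Call a point
{\it small} if it is a $T$-module.

Suppose $M_1$ is small and there is a nonsplit extension between $M_1$ and
a point $M_2$. By \eqref{E3.2.1}, $M_2\otimes M_1^*$ or
$M_2\otimes{}^*M_1$ has a small composition factor $Y$. Then $Y$ is a
composition factor of $M_2\otimes T$. By Lemma \ref{lem5.1}, $M_2$ is a
composition factor of $Y\otimes T$, so $M_2$ is small. It follows that a
finite dimensional module with a small composition factor has a small
simple submodule.

Now let $\Ext^1(M,M')\neq0$. Then $M'\otimes M^*$ has a small composition
factor, and hence a small simple submodule $Y$. So $M'$ is a quotient of
$Y\otimes M$. It is therefore a composition factor of $T\otimes M$, and
Lemma \ref{lem5.1} applies.
\end{proof}

Fix such a $T$ and an element $h\in H$. For a point $M$, define
$$\chi_M(t)=\det(t-h\mid T\otimes M)^{n!/\dim M}.$$
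This is a monic polynomial of degree $n!\dim T$. By Lemma \ref{lem5.2},
every finite dimensional module $V$ has a unique decomposition
\begin{equation}
\label{E5.2.1}\tag{E5.2.1}
V=\bigoplus_\chi V_\chi,
\end{equation}
where every composition factor $M$ of $V_\chi$ has $\chi_M=\chi$. Fix $i$,
and let $\lambda(M)$ be the coefficient of $t^i$ in $\chi_M$. Let $A$ be a
quotient algebra of $H$ and $q$ a power of $p$. We say that $z\in A$
{\it realizes} $\lambda^q$ if $z-\lambda(M)^q$ is nilpotent on every point
$M$ that is an $A$-module.

The next proof combines the trace ring method of Braun-Warfield \cite{BW}
with gluing by Frobenius powers, as in \cite{Ko}.

\begin{lemma}
\label{lem5.3}
Every quotient algebra $A$ of $H$ has a central element that realizes
$\lambda^q$ for some power $q$ of $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem3.2}(1), $A$ acts faithfully on a finite dimensional
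$\Omega\otimes A$-module $V$. If $z$ realizes $\lambda^q$, then a
$p$-power of $z$ is scalar on each summand in \eqref{E5.2.1}, so it is
central. It therefore suffices to find any realizing element. Note also
that an element which is nilpotent on all simple modules of an affine
noetherian PI algebra is nilpotent.

By noetherian induction, assume the assertion for all proper quotients of
$A$. There are three cases.

Case 1: $A$ has a nonzero nilpotent ideal $I$. Then $A$ and $A/I$ have the
same points, and we lift a realizing element from $A/I$.

Case 2: $A$ is semiprime but not prime. Choose nonzero ideals $I_1,I_2$
with $I_1\cap I_2=0$. There are central elements $z_j\in A/I_j$ that
realize the same $\lambda^q$. Their images in $A/(I_1+I_2)$ differ by a
nilpotent element. So suitable $p$-powers of $z_1$ and $z_2$ agree there,
and these come from an element of $A$.

Case 3: $A$ is prime, of PI degree $e$. Let $F$ be the center of $Q(A)$.
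Let $O$ be the integral closure in $F$ of the algebra generated by the
coefficients of the reduced characteristic polynomials of the elements of
$A$. Put $\Lambda=AO$. By the theory of the trace ring
\cite[Section 13.9]{MR}, $O$ is affine, and $\Lambda$ is a finite module
over both $O$ and $A$. The center of $\Lambda$ is $O$. There is a nonzero
central $c\in A$ with $I:=c\Lambda\subseteq A$.

Consider the image of $\Delta(h)$ in $\End_k(T)\otimes\Lambda$. Its
reduced characteristic polynomial $f$ lies in $O[t]$. Let $\mu\in O$ be
the coefficient of $t^i$ in $f^{n!/e}$. Every simple module $M$ over
$\Lambda_\Omega=\Omega\otimes\Lambda$ is a point of $A$, since $O$ acts by
scalars. We claim that
\begin{equation}
\label{E5.3.1}\tag{E5.3.1}
\text{$\mu$ acts on $M$ as $\lambda(M)$.}
\end{equation}

Let $\fn$ be the maximal ideal of $\Omega\otimes O$ that kills $M$. The
decomposition \eqref{E5.2.1} of $\Lambda_\Omega/\fn^s\Lambda_\Omega$ is
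preserved by all $A$-endomorphisms, so it is a decomposition into
two-sided ideals. It is compatible with changing $s$, and hence gives
central idempotents in the $\fn$-adic completion of $\Lambda_\Omega$. The
center of this completion is the completion of $\Omega\otimes O$, which is
local. So there is only one summand, and $\chi_{M'}=\chi_M$ for all simple
$\Lambda_\Omega/\fn\Lambda_\Omega$-modules $M'$.

Extend the map $O\to\Omega$ given by $\fn$ to an $\Omega$-valued place of
a splitting field $F'$ of $Q(A)$. Since $\Lambda$ is finite over $O$, it
preserves a lattice in $(F')^e$ over the valuation ring. Reducing this
lattice gives a $\Lambda_\Omega/\fn\Lambda_\Omega$-module $W$ of dimension
$e$ such that $f$ specializes to $\det(t-h\mid T\otimes W)$. By the
previous paragraph, the $n!$th power of this determinant is $\chi_M^e$. So
$f^{n!/e}$ specializes to $\chi_M$, which proves \eqref{E5.3.1}.

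By induction, there is $z\in A$ whose image in $A/I$ realizes some
$\lambda^q$. By \eqref{E5.3.1}, $z-\mu^q$ is nilpotent in $\Lambda/I$. As
$\mu$ is central, $z^{q'}-\mu^{qq'}\in I$ for a power $q'$ of $p$. Hence
$\mu^{qq'}\in A$. Let $M$ be a point of $A$. If $cM\neq0$, then $M$ is a
$\Lambda_\Omega$-module and \eqref{E5.3.1} applies. If $cM=0$, then $IM=0$
because $I^2\subseteq cA$, and $\mu^{qq'}$ acts on $M$ as $z^{q'}$. Thus
$\mu^{qq'}$ realizes $\lambda^{qq'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}(2)]
Let $h\in H$. Apply Lemma \ref{lem5.3}, with $A=H$, to each coefficient of
$\chi_M$. We obtain a power $q$ of $p$ and a monic polynomial $g$ over the
center of $H$ that specializes to $\chi_M^q$ on every point $M$. Since $M$
is a composition factor of $T\otimes M$, the element $g(h)$ kills every
point. So $g(h)$ is nilpotent, and $h$ is integral over the center. By
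Shirshov's theorem \cite[Section 13.8]{MR}, an affine PI algebra that is
integral over its center is a finite module over it.
\end{proof}

\section{Examples}
\label{sec6}

The first two examples show that the hypotheses of Theorems \ref{thm0.3}
and \ref{thm0.1} cannot simply be dropped.

\begin{example}
\label{ex6.1}
Suppose $k\neq\overline{\FF}_p$. Let $\ell\geq2$ be prime to $p$, and let
$G=\langle g\rangle\times\langle e\rangle\cong
\mathbb Z\times\mathbb Z/\ell$. There is an injective character
$\chi:G\to k^\times$. Let $H$ be the Hopf algebra $E_G(e,\chi,\ell,0)$ of
\cite[Example 8.1]{WZZ}. It is generated by $kG$ and $z$, with
$$z^\ell=0,\qquad za=\chi(a)az\quad(a\in G),\qquad
\Delta(z)=z\otimes1+e\otimes z.$$
It is a finite module over $kG$, so it is affine noetherian PI. A central
element commutes with $g$, so it lies in $kG$. It also commutes with $z$,
so it is a scalar. Moreover, $\chi$ defines a $1$-dimensional module whose
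tensor powers are pairwise non-isomorphic. So both conclusions of Theorem
\ref{thm0.3} fail for $H$.
\end{example}

\begin{example}
\label{ex6.2}
Let $p$ be odd and $G=\langle g_1,g_2\rangle\cong(\mathbb Z/2)^2$. Let $H$
be generated by $kG$, $x_1$ and $x_2$, with
$$x_1x_2=-x_2x_1,\qquad g_ix_i=x_ig_i,\qquad
g_ix_j=-x_jg_i\quad(i\neq j),$$
and $\Delta(x_i)=x_i\otimes1+g_i\otimes x_i$. This pointed Hopf algebra is
finite over the central subalgebra $k[x_1^2,x_2^2]$. Its only central
grouplike element is $1$, so its Hopf center is connected. The space $C_1$
is spanned by $G$ and the elements $gx_i^{p^s}$, for $g\in G$ and
$s\geq0$. Since $g_i^{p^s}\neq1$, there is no nonzero primitive element.
Hence the Hopf center is $k$. So Theorem \ref{thm0.1} does not extend to
pointed Hopf algebras with finitely many grouplike elements.
\end{example}

The last example explains Remark \ref{rem2.4}.

\begin{example}
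\label{ex6.3}
Let $H=k[a,b,u]/(u^p-u)$, where $a$ and $u$ are primitive and
$\Delta(b)=b\otimes1+1\otimes b+u\otimes a$. Take $Z=k[a]$. The image $y$
of $b$ in $\overline H$ is central and primitive, and $x=b$ satisfies
\eqref{E2.3.2}. Suppose a lift $x\in H^+$ of $y$ had
$\partial^1(x)\in Z\otimes Z$. Then $x$ would satisfy \eqref{E2.3.1}, so
$x-b\in Z$ by Lemma \ref{lem2.2}. This is impossible, since
$\partial^1(b)=-u\otimes a\notin Z\otimes Z$.
\end{example}

\begin{remark}
\label{rem6.4}
\begin{enumerate}
\item[(1)] Corollary \ref{cor4.1} fails in characteristic zero even when
there are no nonzero primitive elements. For $G=\langle e\rangle$ of order
$\ell$, the Hopf algebra $F_G(e,\chi,\ell)$ of \cite[Example 8.7]{WZZ} is
noetherian PI, infinite dimensional, and of rank one.
\item[(2)] Sections \ref{sec1} and \ref{sec2} do not use a polynomial
identity, but Section \ref{sec3} does. We make no claim as to whether
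condition (1) of Theorem \ref{thm0.1} can be weakened to
$\GKdim H<\infty$.
\end{enumerate}
\end{remark}

\end{document}
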